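\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}
\title[Hecke-Bochner determinants and eigenspaces]{Hecke-Bochner determinants and irreducibility of eigenspaces on the Heisenberg group and on spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Gelfand pair $(K,\mathbb{H}^n)$ on the Heisenberg group with $K$ connected, polar or not, we find all complex eigenvalues whose joint eigenspace is an irreducible representation of $K\ltimes\mathbb{H}^n$. This solves Helgason's irreducibility problem for these pairs. The main step is an explicit product formula for the determinant of the matrix which governs the Hecke-Bochner identity. The formula and the resulting criterion hold on every smooth affine spherical variety. In particular, Kostant's irreducibility theorem extends from symmetric pairs to all reductive spherical pairs.
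\end{abstract}

\maketitle

\section{Introduction}

We study two related questions about a Gelfand pair. The first asks for the constants in its Hecke-Bochner identity. The second is one of Helgason's basic problems (\cite{H1}, Introduction): for which eigenvalues is the space of all joint eigenfunctions of the invariant differential operators an irreducible representation? We begin with the cases in which the answers are known.

On $\mathbb{R}^n$, let $P_i$ run through a real orthonormal basis of the solid harmonics of degree $m$. On an eigenfunction of the Laplacian with eigenvalue $-\lambda^2$, the operator $\sum P_i(\partial)P_i(\partial)$ acts by a fixed non-zero multiple of $\lambda^{2m}$. The eigenspace is irreducible exactly when none of these numbers is zero, that is, when $\lambda\neq0$. On a symmetric space of non-compact type the numbers become matrices $Q^\delta(-\lambda)^tQ^{\delta}(\lambda)$, one for each $K$-type $\delta$. Their determinants were found by Parthasarathy, Ranga Rao and Varadarajan \cite{PRV} for complex groups and by Kostant \cite{Ko2} in general. The corresponding irreducibility theorems are due to Kostant for the spherical principal series and to Helgason for the eigenspaces (see \cite{H2}).

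For $(U(n),\mathbb{H}^n)$, the constant in Geller's Hecke-Bochner identity \cite{G}, for harmonics of bidegree $(p,q)$ and the $k$th eigenvalue, is essentially
\begin{equation}\label{geller}
k(k-1)\cdots(k-p+1)\,(k+n)(k+n+1)\cdots(k+n+q-1).
\end{equation}
Samanta (\cite{S}, Theorem 7.4) extended the identity to Gelfand pairs $(K,\mathbb{H}^n)$ with polar $K$-action. There (\ref{geller}) is replaced by a matrix $A^{\delta,\lambda}_\alpha$, which is evaluated for products of unitary groups. Following Thangavelu \cite{T}, he deduced that $K$-finite joint eigenfunctions which satisfy a growth condition are derivatives of spherical functions.

Here both questions are answered for all Gelfand pairs $(K,\mathbb{H}^n)$ with $K$ connected, with no condition on growth. The natural setting is a smooth affine spherical variety $Y$. The Heisenberg pairs are the case $Y=\C^n$, and the symmetric pairs, together with all other reductive spherical pairs, are the case $Y=G/H$. To each wall of the cone of highest weights of $\C[Y]$ we attach a space of rank one: a vector space, or a complexified sphere or projective space. The determinant is a product of the polynomials of Geller and Kostant for these spaces, taken over the translates of the walls by the little Weyl group (Theorem \textbf{\ref{main}}). Irreducibility therefore fails precisely on an explicit family of hyperplanes (Theorems \textbf{\ref{irr}} and \textbf{\ref{heis}}). Off these hyperplanes, and only there, every $K$-finite eigenfunction on $\mathbb{H}^n$ is a derivative of the spherical function. Nilpotent groups other than $\mathbb{H}^n$ are not considered.

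The idea of exhibiting factors of rank one and then comparing degrees comes from \cite{PRV} and \cite{Ko2}. In our situation there need not be a Cartan subspace, and the walls need not be root hyperplanes. We rely instead on Knop's theory of the cotangent bundle, and use no classification beyond rank one. For $K$ a torus, the algebraic form of our criterion belongs to the theory of Musson and Van den Bergh \cite{MV}. Weyl group translates of $B$-stable divisors also govern the $p$-adic spherical functions of Sakellaridis \cite{Sak}, and a related divisor in the quotient of the cotangent bundle is studied in \cite{HLM}.

The sections are arranged as follows. Section 2 recalls Knop's results and defines the determinant. In Section 3 we restrict to a face of the weight cone, and in Section 4 we compute the contribution of a wall. The product formula is proved in Section 5 and the irreducibility criterion in Section 6. The last section treats the Heisenberg group.

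\section{Spherical varieties and invariant differential operators}

Let $K$ be a compact connected Lie group and $G$ its complexification. Fix a Borel subgroup $B=TB_u$ such that $T\cap K$ is a maximal torus of $K$. Let $\rho$ be half the sum of the positive roots, and identify $\fg^*$ with $\fg$. We write $\N=\{0,1,\dots\}$ and $(x)_m=x(x+1)\cdots(x+m-1)$. The sign $\doteq$ means equality up to a non-zero constant. Until Section 7 all bundles and operators are algebraic. A general reference is \cite{Ti}.

Let $Y$ be a smooth, connected, affine $G$-variety which is \emph{spherical}, i.e. has an open $B$-orbit $Y_0$. The weights of the rational $B$-eigenfunctions form a lattice $\Gamma$. Let $f^a$ be the eigenfunction of weight $a$, normalized to be $1$ at a fixed point of $Y_0$. The weights of the regular eigenfunctions form the monoid $\Gamma\cap C$, where $C$ is a rational polyhedral cone of dominant weights which spans $\Gamma\otimes\mathbb{R}$. A \emph{wall} is a face $\Phi$ of $C$ of codimension one. We denote by $\omega_\Phi$ the linear form on $\fa^*=\Gamma\otimes\C$ which vanishes on $\Phi$, is non-negative on $C$, and maps $\Gamma$ onto $\mathbb{Z}$.

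For $a\in\fa^*$ the function $f^a$ is defined locally on $Y_0$, and $\vartheta_a=d\log f^a$ is a $B$-invariant regular $1$-form on $Y_0$. We choose the sign of the moment map $\mu:T^*Y\to\fg$ so that $\mu(\vartheta_a(y))\in a+\mathfrak{b}_u$. Let $\D(Y)$ be the algebra of differential operators and $Z=\D(Y)^G$. Define a character $\chi_a$ of $Z$ by $zf^a=\chi_a(z)f^a$.

\begin{thm}\label{knop}
\textup{(Knop \cite{Kn1}, \cite{Kn2}, \cite{Kn3})} There is a finite reflection group $W$ of $\fa^*$, the little Weyl group, which is induced by elements of the Weyl group of $G$ preserving $\rho+\fa^*$ and has the following properties.
\begin{itemize}
\item[\textbf{(a)}] The $G$-translates of the covectors $\vartheta_a(y)$, $a\in\fa^*$, $y\in Y_0$, are dense in $T^*Y$. Evaluation at $\vartheta_a$ is an isomorphism $\C[T^*Y]^G\to\C[\fa^*]^W$, and the quotient map $\psi:T^*Y\to\fa^*/W$ is flat.
\item[\textbf{(b)}] The map $z\mapsto(a\mapsto\chi_a(z))$ is an isomorphism of $Z$ onto the algebra of polynomials invariant under the action $w\bullet a=w(a+\rho)-\rho$.
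\end{itemize}
\end{thm}

Let $\pi:\fa^*\to\fa^*/W$ be the projection, so that $\psi(\vartheta_a(y))=\pi(a)$. By Luna's slice theorem \cite{Lu2}, $Y=G\times_HV$ with $H$ reductive, and $T^*Y=G\times_H(\fh^\perp\oplus V\oplus V^*)$. The module in brackets is orthogonal, so its generic orbits are closed \cite{Lu1}. Hence over the principal Luna stratum of $\fa^*/W$, which is open and dense, each fibre of $\psi$ is, as a scheme, a single closed orbit.

Let $E$ be a $G$-vector bundle on $Y$, and write $E$ also for its pull-back to $T^*Y$. The module of covariants
$$S(E)=\Gamma(T^*Y,E)^G$$
is finitely generated and graded over $\C[\fa^*]^W$. It is a direct summand of the flat module $\Gamma(T^*Y,E)$, so it is free. Choose homogeneous bases $\{\sigma_j\}$ of $S(E)$ and $\{\sigma'_i\}$ of $S(E^*)$. Since $Y$ is affine and $G$ is reductive, they are the principal symbols of $G$-invariant differential operators
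$$u_j:\C[Y]\to\Gamma(Y,E),\qquad u_i':\Gamma(Y,E)\to\C[Y].$$
By induction on the order, the $u_j$ form a basis of the right $Z$-module of invariant operators $\C[Y]\to\Gamma(Y,E)$. Likewise the $u_i'$ form a basis of the left $Z$-module of invariant operators in the other direction.

\begin{defn}
Put $A_E(a)=\big(\chi_a(u_i'u_j)\big)_{ij}$. The \emph{Hecke-Bochner determinant} of $E$ and its classical counterpart are
$$D_E(a)=\det A_E(a),\qquad \Delta_E(a)=\det\big(\langle\sigma_i',\sigma_j\rangle(\vartheta_a)\big)_{ij}.$$
\end{defn}

Up to constants they do not depend on the bases. By Theorem \textbf{\ref{knop}}, $D_E(w\bullet a)=D_E(a)$ and $\Delta_E(wa)=\Delta_E(a)$.

\begin{lem}\label{lead}
These matrices are square, of size $l(E)$ say. The polynomial $\Delta_E$ has no zero over the principal stratum, and it is the leading homogeneous part of $D_E$.
\end{lem}

\begin{proof}
Let $Gx\cong G/M$ be the fibre over a point of the principal stratum. The fibres of $S(E)$ and $S(E^*)$ at this point are $E_x^M$ and $(E_x^*)^M$. They are dual to each other because $M$ is reductive. This proves the first two claims. The polynomial $\chi_a(u_i'u_j)$ has degree at most $\deg\sigma_i'+\deg\sigma_j$, and its part of that degree is $\langle\sigma_i',\sigma_j\rangle(\vartheta_a)$. As $\Delta_E\ne0$, the last claim follows.
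\end{proof}

\begin{rem}\label{mat1}
Let $K=U(r)\times U(m)$, $r\le m$, act on the space $Y$ of $r\times m$ matrices. The $f^a$ are monomials in the leading minors, and $C=\{a_1\geq\dots\geq a_r\geq0\}$. The group $W$ is the symmetric group, and the $\bullet$-action permutes the numbers $x_i=a_i+r-i$.
\end{rem}

\section{Restriction to a face of the weight cone}

Let $\Phi$ be any face of $C$ and $\Phi^\circ$ its relative interior. Since $C$ consists of dominant weights, all points of $\Phi^\circ$ have the same centralizer $L$ in $G$. Let $Q=LQ_u\supset B$ be the corresponding parabolic subgroup. Fix $b\in\Gamma\cap\Phi^\circ$ and put $Y_b=\{f^b\neq0\}$.

\begin{thm}
\textup{(Brion, Luna and Vust \cite{BLV}; see also \cite{Kn2})} There is a closed $L$-stable subvariety $Y_\Phi$ of $Y_b$ such that the action map $Q_u\times Y_\Phi\to Y_b$ is an isomorphism.
\end{thm}

Thus $Y_\Phi$ is a smooth affine spherical $L$-variety. Its eigenfunctions are the restrictions of the $f^a$, its lattice is $\Gamma$, and its cone is $C+\mathbb{R}b$. We write $E_\Phi$ for the restriction of $E$, and $W_\Phi,\psi_\Phi,\pi_\Phi$ for the objects attached to $Y_\Phi$. The group $W_\Phi$ is induced by elements of the Weyl group of $L$, so it fixes $\Phi$ pointwise.

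The covectors on $Y_b$ which vanish along the $Q_u$-orbits form the variety
$$\Sigma=\{\eta\in T^*Y_b:\mu(\eta)\in\fq\}=Q_u\times T^*Y_\Phi.$$
In this way $T^*Y_\Phi$ is embedded in $T^*Y$, and we have a restriction map $S(E)\to S(E_\Phi)$. The next lemma is the key step. Its proof combines an arc argument from the theory of Bernstein-Sato ideals (compare \cite{Sab}) with a cross-section argument (compare \cite{Kn4}).

\begin{lem}\label{key}
Let $a\in\Phi^\circ$. The restrictions of the elements of $S(E)$ span the fibre of the module $S(E_\Phi)$ at $\pi_\Phi(a)$.
\end{lem}

\begin{proof}
Let $F$ be the scheme-theoretic fibre of $\psi_\Phi$ over $\pi_\Phi(a)$, and let $\widetilde F=Q_u\times F\subset\Sigma$. As $L$ is reductive, the fibre of $S(E_\Phi)$ is $\Gamma(F,E)^L=\Gamma(\widetilde F,E)^Q$.

We first show that $\widetilde F$, which is closed in $T^*Y_b$, is closed in $T^*Y$. Suppose that a point $\eta$ of its closure lies over $\{f^b=0\}$. Apply Theorem \textbf{\ref{knop}(a)} to $Y_\Phi$, and use $Q=(L\cap K)B$ and the $B$-invariance of the forms $\vartheta_\xi$. This gives
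$$\eta=\lim k_i\cdot\vartheta_{\xi_i}(y_i),\qquad k_i\in L\cap K,\quad y_i\in Y_0,\quad \pi_\Phi(\xi_i)\to\pi_\Phi(a).$$
Since $W_\Phi$ fixes $a$, we have $\xi_i\to a$. We may assume that $k_i\to k$, and we replace $\eta$ by $k^{-1}\eta$, which still lies over $\{f^b=0\}$. Then $(\eta,a)$ is in the closure of the algebraic subvariety $\{(\vartheta_\xi(y),\xi):y\in Y_0,\ \xi\in\fa^*\}$ of $T^*Y\times\fa^*$. So there is a holomorphic arc $(\eta(t),\xi(t))$ which equals $(\eta,a)$ at $t=0$ and satisfies $\eta(t)=\vartheta_{\xi(t)}(y(t))$ for $t\neq0$. Here $y(t)$ is the base point of $\eta(t)$.

Define a linear form $v$ on $\fa^*$ by $v(c)=\operatorname{ord}_{t=0}f^c(y(t))$ for $c\in\Gamma$. Then $v\geq0$ on $C$ and $v(b)>0$. As $a-\epsilon b\in C$ for small $\epsilon>0$, we get $v(a)>0$. Now $\langle\vartheta_{\xi(t)}(y(t)),y'(t)\rangle$ has a simple pole at $t=0$ with residue $v(a)$. But it equals $\langle\eta(t),y'(t)\rangle$, which is holomorphic. This contradiction shows that $\widetilde F$ is closed.

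Let $\mathcal N\subset\mathfrak l$ be the translate by $a$ of the nilpotent cone. It is the scheme-theoretic fibre through $a$ of the adjoint quotient of $\mathfrak l$ \cite{Ko1}. Hence $\mu$ maps the scheme $\widetilde F$ into $\mathcal N+\fq_u$. Since $L$ is the centralizer of $a$, the Jordan decomposition gives isomorphisms
$$Q\times_L\mathcal N\cong\mathcal N+\fq_u,\qquad G\times_L\mathcal N\cong G\cdot\mathcal N,$$
and $G\cdot\mathcal N$ is closed in $\fg$. Put $F_1=\widetilde F\cap\mu^{-1}(\mathcal N)$. The first isomorphism gives $\widetilde F=Q\times_LF_1$. The second shows that $G\times_LF_1$ is a closed subscheme of $\mu^{-1}(G\cdot\mathcal N)$, and therefore of the affine variety $T^*Y$. As $G$ is reductive, $S(E)$ maps onto
$$\Gamma(G\times_LF_1,E)^G=\Gamma(F_1,E)^L=\Gamma(\widetilde F,E)^Q,$$
as required.
\end{proof}

\begin{prop}\label{div}
$D_{E_\Phi}$ divides $D_E$, and the polynomial $\Delta_E/\Delta_{E_\Phi}$ has no zero on $\Phi^\circ$. Moreover, $\Delta_E$ has no zero on $C^\circ$.
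\end{prop}

\begin{proof}
Sections of $E_\Phi$ are the same as $Q_u$-invariant sections of $E$ over $Y_b$. A $G$-invariant operator preserves $Q_u$-invariance, so it induces an $L$-invariant operator on $Y_\Phi$. This construction respects composition and the characters $\chi_a$. Expanding the operators induced by $u_j$ and $u_i'$ in bases for $Y_\Phi$, we obtain
$$A_E(a)=P'(a)A_{E_\Phi}(a)P(a)$$
with polynomial matrices $P,P'$. As $D_E\neq0$, we have $l(E)\leq l(E_\Phi)$. Lemma \textbf{\ref{key}} gives the reverse inequality. So $P$ and $P'$ are square, and $D_{E_\Phi}$ divides $D_E$.

In the same way, expanding the restrictions of $\sigma_j$ and $\sigma_i'$ gives polynomial matrices $P_0,P_0'$ with $\Delta_E=\det P_0'\cdot\Delta_{E_\Phi}\cdot\det P_0$. By Lemma \textbf{\ref{key}}, applied to $E$ and $E^*$, both are invertible at every point of $\Phi^\circ$.

Finally let $\Phi=C$. Then $\C[Y_\Phi]$ is spanned by invertible $L$-eigenfunctions, so $Y_\Phi$ is a quotient torus of $L$ and $T^*Y_\Phi=Y_\Phi\times\fa^*$. The modules of covariants have bases of degree zero. Hence $\Delta_{E_\Phi}$ is a non-zero constant.
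\end{proof}

\section{The contribution of a wall}

We call $X$ a \emph{basic space} in the following two cases.

\textbf{(i)} $X=\C^n$. We put $\widehat G=\widehat H=GL(n,\C)$, $o=0$ and $\mathcal T=\C^n\oplus(\C^n)^*$. Let $\Omega$ be the Euler operator.

\textbf{(ii)} $X=\widehat G/\widehat H$ is the complexification of a compact symmetric space of rank one and dimension $d\geq2$. Here $\widehat G$ is the complexified full isometry group, $o$ is the base point and $\mathcal T=T_o^*X$. Let $\Omega$ be the Laplacian.

In both cases the $\widehat G$-invariant operators are the polynomials in $\Omega$. Their eigenvalues on the $k$th eigenspace of $\Omega$ in $\C[X]$, $k\in\N$, are polynomials in $k$. If $\kappa$ is the invariant quadratic form on $\mathcal T$, then
\begin{equation}\label{sep}
\C[\mathcal T]=\C[\kappa]\otimes\bigoplus_\tau\mathcal H_\tau,
\end{equation}
where the spaces $\mathcal H_\tau$ of harmonic polynomials are pairwise inequivalent irreducible $\widehat H$-modules. Let $E_\tau$ be the $\widehat G$-bundle with fibre $\mathcal H_\tau^*$ at $o$. Up to scalars, $E_\tau$ and $E_\tau^*$ each have one harmonic covariant. Let $u_\tau$ and $u'_\tau$ be the $\widehat G$-invariant operators with these symbols, and let $b_\tau(k)$ be the eigenvalue of $u_\tau'u_\tau$.

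In case \textbf{(i)}, $\tau$ is a bidegree $(p,q)$, with $pq=0$ if $n=1$, and we have Geller's constant
\begin{equation}\label{b1}
b_\tau(k)\doteq(-k)_p(k+n)_q.
\end{equation}
Indeed $b_\tau$ has degree $p+q$. The components of $u_\tau$ are harmonic expressions of degree $p$ in the derivatives and $q$ in the coordinates, so either group of variables may be written on the right. They therefore kill the polynomials of degree $j<p$, and the derivatives of order $j<q$ of the Dirac functional at $0$. On these $\Omega$ acts by $j$ and $-n-j$ respectively, which accounts for all the zeros.

In case \textbf{(ii)} put $\alpha=d/2-1$, and take $\beta$ from the table below. Kostant attaches to $\tau$ a pair of integers $r\geq s\geq0$ and the polynomial $Q_\tau(k)=(-k)_r(-k-\beta)_s$, which is the factor produced when $u_\tau$ is applied to a horospherical wave with parameter $k$ (\cite{Ko2}; \cite{H2}, Chapter III, \S11; see also \cite{JW}). The operator $u_\tau'$ is the transpose of an operator of the same kind, and transposition replaces $k$ by $-k-\alpha-\beta-1$. Thus
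\begin{equation}\label{b2}
b_\tau(k)\doteq(-k)_r(-k-\beta)_s(k+\alpha+\beta+1)_r(k+\alpha+1)_s.
\end{equation}
Let $R(X)$ be the set of all zeros of all the $b_\tau$. We name the spaces of case \textbf{(ii)} by their compact forms, with $m\geq2$ in the last row.
$$
\begin{array}{l|c|c|l}
X&\beta&(r,s)&R(X)\\ \hline
\C^n&&&\N\cup(-n-\N)\\
S^d&d/2-1&s=0&\N\cup(1-d-\N)\\
P^d(\mathbb R)&-1/2&r-s\leq1&\frac12\big(\N\cup(1-d-\N)\big)\\
P^m(\C),\ P^m(\mathbb H),\ P^2(\mathbb O)&0,\ 1,\ 3&\text{all}&(-\beta+\N)\cup(-d/2-\N)
\end{array}
$$

\begin{prop}\label{wall}
Suppose that the cone of $Y$ is a half-space $\{\omega\geq0\}$, where $\omega(\Gamma)=\mathbb Z$. Then
$$X=\{y\in Y:f^c(y)=1\text{ for all }c\in\Gamma\cap\ker\omega\}$$
is a basic space. The stabilizer $H\subset G$ of $o$ is reductive and acts on $X$ through $\widehat H$. For every $G$-bundle $E$,
$$D_E(a)\doteq\prod_\tau b_\tau(\omega(a))^{m_\tau},\qquad m_\tau=\dim(\mathcal H_\tau\otimes E_o)^H.$$
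\end{prop}

\begin{proof}
Let $\Gamma_0=\Gamma\cap\ker\omega$ and choose $e\in\Gamma$ with $\omega(e)=1$, so that $\Gamma\cap C=\Gamma_0\oplus\N e$. If $c\in\Gamma_0$, both $\pm c$ are dominant. Hence $c$ is a character of $G$ and $f^c$ is an invertible $G$-eigenfunction. Let $G_0$ be the common kernel of these characters. Then $Y=G\times_{G_0}X$, so $X$ is smooth, and $\C[X]^{B_u}=\C[f^e]$. Therefore $X$ is connected, and it is spherical for the identity component of $G_0$, with weight monoid $\N e$.

Choose a central torus $T_0\subset G$ which maps onto $G/G_0$ with finite kernel. Pull back by the covering $T_0\times X\to Y$. The $G$-invariant operators between bundles on $Y$ become the $G_0$-invariant operators on $X$, tensored with the symmetric algebra of $\mathfrak t_0$. So $A_E$ may be computed on $X$ with the group $G_0$. On $X$ we have $f^a=(f^e)^{\omega(a)}$.

Write $X=G_0\times_HV$, where $H$ is the complexification of $H\cap K$. Let $\mathfrak m$ be the tangent space of $X_{\mathbb R}=(G_0\cap K)/(H\cap K)$ at $o$. The $G_0$-invariants on $T^*X$ are the $(H\cap K)$-invariant polynomials on the real vector space $\mathfrak m\oplus V$. By Theorem \textbf{\ref{knop}} they have transcendence degree one. This real vector space has dimension at least two, since otherwise $X$ would be a torus and its weight monoid a group. Hence $H\cap K$ is transitive on its unit sphere, and so $\mathfrak m=0$ or $V=0$.

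If $\mathfrak m=0$, then $X=V$ and $f^e$ is linear. If $V=0$, then $X_{\mathbb R}$ is a compact isotropic Riemannian manifold, hence a symmetric space of rank one \cite{Wa}. The algebra $\C[X]$ is the sum of the eigenspaces of its Laplacian, so $X=\widehat G/\widehat H$. The Laplacian is proportional to the Casimir operator of $G_0$, whose eigenvalue on $(f^e)^k$ increases strictly with $k$. In both cases $X$ is basic, $G_0$ acts through $\widehat G$, and $(f^e)^k$ lies in the $k$th eigenspace. Also $\C[\mathcal T]^H=\C[\kappa]$, so $\D(X)^{G_0}=\C[\Omega]$.

When $X=V$, the identity of $E_o$ extends to an equivariant map $X\times E_o\to E|_X$. This is an isomorphism, because the set where it degenerates is closed, invariant, and misses the only closed orbit. So in both cases $H$-maps $c:\mathcal H_\tau^*\to E_o$ and $c':E_o\to\mathcal H_\sigma^*$ define $G_0$-invariant bundle maps, constant ones if $X=V$. Let $c$ and $c'$ run through bases. By (\ref{sep}), the operators $cu_\tau$ and $u'_\sigma c'$ can be taken as the $u_j$ and $u_i'$.

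The operator $u'_\sigma c'cu_\tau$ is $G_0$-invariant. It thus lies in $\C[\Omega]$ and is $\widehat G$-invariant. Averaging over a maximal compact subgroup of $\widehat G$ does not change it, and replaces $c'c$ by its average. By Schur's lemma this average is zero if $\sigma\neq\tau$, and is the scalar $\operatorname{tr}(c'c)/\dim\mathcal H_\tau$ if $\sigma=\tau$. The pairing $\operatorname{tr}(c'c)$ is non-degenerate. So $A_E(a)$ is block diagonal, and its block of index $\tau$ is $b_\tau(\omega(a))$ times a constant invertible matrix of size $m_\tau$.
\end{proof}

Return to a general $Y$. For each wall $\Phi$ the proposition applies to the $L$-variety $Y_\Phi$ and the bundle $E_\Phi$. We denote the basic space by $X_\Phi$, its polynomials by $b_{\Phi,\tau}$, and the exponents by $m_{\Phi,\tau}(E)$.

\begin{rem}\label{mat2}
In Remark \textbf{\ref{mat1}}, $Y_b$ is the set on which all leading minors but one are required to be non-zero, and $Q_u$ performs Gaussian elimination. For the wall $a_i=a_{i+1}$ there remain non-zero diagonal entries and an invertible $2\times2$ block. So $X_\Phi=SL(2,\C)$, the complexification of $S^3$. For the wall $a_r=0$ there remain non-zero diagonal entries and a row of length $m-r+1$. So $X_\Phi=\C^{m-r+1}$.
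\end{rem}

\section{The product formula}

Consider the hyperplanes $\{a\in\fa^*:\omega_\Phi(wa)=0\}$, where $\Phi$ is a wall and $w\in W$. Let $\mathcal A$ be a set of pairs $(\Phi,w)$ which gives each of these hyperplanes exactly once.

\begin{thm}\label{main}
\textup{(Product formula)} For every smooth affine spherical $G$-variety $Y$ and every $G$-vector bundle $E$ on $Y$,
$$D_E(a)\doteq\prod_{(\Phi,w)\in\mathcal A}\ \prod_\tau b_{\Phi,\tau}\big(\omega_\Phi(w\bullet a)\big)^{m_{\Phi,\tau}(E)},$$
where the $b_{\Phi,\tau}$ are given by \textup{(\ref{b1})} and \textup{(\ref{b2})}.
\end{thm}

What remains is to show that no factor has been missed. We do this by regarding $T^*Y$ as a complexification of the real manifold $Y$, a point of view due to Knop \cite{Kn5}. Embed $Y$ as a closed subvariety of a $G$-module with a $K$-invariant Hermitian norm, and put $\varphi(y)=|y|^2$. Then $\mu_K(y)=\mu(\partial\varphi(y))$ takes values in $i\mathfrak k$ and is the moment map of the K\"ahler manifold $Y$.

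\begin{thm}\label{moment}
\textup{(Brion \cite{Br}, Sjamaar \cite{Sj}; see \cite{Kn5}, Section 2)} The image of $\mu_K$ is $K\cdot C$, and for $a\in C$ the set $\mu_K^{-1}(K\cdot a)$ is a single $K$-orbit.
\end{thm}

\begin{lem}\label{real}
$\psi(\partial\varphi(y))\in\pi(C)$ for every $y\in Y$.
\end{lem}

\begin{proof}
Let $a\in C^\circ$, and write it as a combination, with positive coefficients, of generators of $\Gamma\cap C$. Then $|f^a|^2$ extends to a continuous function of polynomial growth on $Y$ which vanishes off $Y_0$. So $|f^a|^2e^{-\varphi}$ has a maximum at some $y\in Y_0$, and there $\partial\varphi(y)=\vartheta_a(y)$. It follows that $\psi(\partial\varphi(y))=\pi(a)$. Also $\mu_K(y)$ lies in $i\mathfrak k\cap(a+\mathfrak b_u)$, so $\mu_K(y)=a$. By Theorem \textbf{\ref{moment}} the lemma holds on $\mu_K^{-1}(K\cdot C^\circ)$.

Choose an invariant polynomial $p$ on $\fg$ which vanishes on the walls but not on all of $C$. The complement of $\mu_K^{-1}(K\cdot C^\circ)$ lies in the zero set of the non-zero real analytic function $p\circ\mu_K$, so it is nowhere dense. Since $\pi(C)$ is closed, the lemma follows.
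\end{proof}

\begin{lem}\label{zeros}
Every zero of $\Delta_E$ lies on one of the hyperplanes $\omega_\Phi(wa)=0$.
\end{lem}

\begin{proof}
Let $\mathcal Z\subset\fa^*/W$ be the complement of the principal stratum. By the slice theorem, $\mathcal Z$ is the union of finitely many sets $\psi((T^*Y)^M)$, where $M$ runs through the non-principal stabilizers of closed orbits, up to conjugacy. We may take $M$ to be the complexification of $M\cap K$. Then $(T^*Y)^M=T^*(Y^M)$ contains the graph of $\partial\varphi$ over $Y^M$.

As $\varphi$ is strictly plurisubharmonic, this graph is totally real, and it has half the real dimension in each component of $T^*(Y^M)$. It is therefore Zariski dense there. By Lemma \textbf{\ref{real}}, $\pi(C)\cap\mathcal Z$ is Zariski dense in $\mathcal Z$.

Let $\mathcal Z_1$ be an irreducible component of the zero set of $\Delta_E$ in $\fa^*/W$. It is a hypersurface contained in $\mathcal Z$ (Lemma \textbf{\ref{lead}}), hence a component of $\mathcal Z$. So $\pi(C)\cap\mathcal Z_1$ is Zariski dense in $\mathcal Z_1$. By Proposition \textbf{\ref{div}}, $\mathcal Z_1$ does not meet $\pi(C^\circ)$. Therefore $\mathcal Z_1\subset\pi(\ker\omega_\Phi)$ for some wall $\Phi$.
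\end{proof}

\begin{proof}[Proof of Theorem \textbf{\ref{main}}]
By Proposition \textbf{\ref{wall}}, the factor belonging to $(\Phi,w)$ is $D_{E_\Phi}(w\bullet a)$, up to a constant. It divides $D_E(w\bullet a)=D_E(a)$ by Proposition \textbf{\ref{div}}. Its leading part is a multiple of a power of $\omega_\Phi(wa)$. These linear forms are pairwise non-proportional, so the factors are pairwise coprime, and their product divides $D_E$.

Let $q$ be the leading part of the quotient. It divides $\Delta_E$, so by Lemma \textbf{\ref{zeros}} it is a multiple of a product of the forms $\omega_\Phi(wa)$. By Proposition \textbf{\ref{div}}, $\Delta_E$ and $\Delta_{E_\Phi}$ vanish to the same order along $\ker\omega_\Phi$. As $\Delta_E$ is $W$-invariant, none of these forms divides $q$. So the quotient is constant.
\end{proof}

The formula gives the exact range in which a branching multiplicity has its stable value.

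\begin{cor}\label{branch}
Let $a\in\Gamma\cap C$, and let $V_a\subset\C[Y]$ be the irreducible module of highest weight $a$. Its multiplicity in $\Gamma(Y,E)$ is the rank of $A_E(a)$. It equals $l(E)$ if and only if the product in Theorem \textbf{\ref{main}} is non-zero at $a$.
\end{cor}

\begin{proof}
The space $\C[Y]\oplus\Gamma(Y,E)$ is a simple module over its differential operators. By the density theorem and averaging, every $G$-map from $V_a$ to the $V_a$-isotypic part of $\Gamma(Y,E)$, or in the opposite direction, is induced by an invariant operator. Composition puts these two spaces of $G$-maps in duality, and $A_E(a)$ is the matrix of this duality on spanning sets.
\end{proof}

\section{Irreducibility}

\begin{defn}
A point $a\in\fa^*$ is \emph{resonant} if $\omega_\Phi(w\bullet a)\in R(X_\Phi)$ for some wall $\Phi$ and some $w\in W$.
\end{defn}

\begin{thm}\label{irr}
Let $Y$ be a smooth affine spherical $G$-variety and $a\in\fa^*$.
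\begin{itemize}
\item[\textbf{(a)}] The $\D(Y)$-module $M_a=\D(Y)/\D(Y)\ker\chi_a$ has a non-zero proper $G$-stable submodule if and only if $a$ is resonant.
\item[\textbf{(b)}] If $Y=G/H$, the $(\fg,H)$-module $U(\fg)/\big(U(\fg)\fh+U(\fg)\ker\chi_a\big)$ is reducible if and only if $a$ is resonant.
\end{itemize}
\end{thm}

\begin{proof}
For an irreducible representation $(\delta,V_\delta)$ of $G$, let $A_\delta$ and $D_\delta$ be the matrix and the determinant of the bundle $Y\times V_\delta$. Every irreducible representation of a reductive subgroup of $G$ occurs in some $V_\delta$. So for each wall, every $\tau$ has a positive exponent for some $\delta$. By Theorem \textbf{\ref{main}}, in which $\mathcal A$ may contain any prescribed pair, the following are equivalent: $a$ is not resonant; $D_E(a)\neq0$ for all $E$; $D_\delta(a)\neq0$ for all $\delta$.

Let $u\mapsto u^\natural$ be the projection of $\D(Y)$ onto $Z$ given by averaging over $K$. The invariants in $M_a$ are the multiples of the generator $1$. So a $G$-stable submodule is proper exactly when it has no non-zero invariants, and the largest such submodule is
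$$J_a=\{u\in M_a:\chi_a((xu)^\natural)=0\text{ for all }x\in\D(Y)\}.$$
Take dual bases of $V_\delta$ and $V_\delta^*$, and let $u_j^q$ and $u'_{i,p}$ be the components of $u_j$ and $u_i'$. The $u_j^q$ form a right $Z$-basis of one isotypic component of $\D(Y)$, and the $u'_{i,p}$ form a left $Z$-basis of the dual component. By Schur's orthogonality relations,
\begin{equation}\label{schur}
\chi_a\big((u'_{i,p}u_j^q)^\natural\big)=\frac{\delta_{pq}}{\dim V_\delta}\,A_\delta(a)_{ij},
\end{equation}
and the other isotypic components pair to zero with the $u_j^q$. Hence $J_a=0$ if and only if every $A_\delta(a)$ is invertible. This proves \textbf{(a)}.

For \textbf{(b)}, recall that $Z=(U(\fg)/U(\fg)\fh)^H$. Let $\delta$ now run through the irreducible representations of $H$, and let $E=G\times_HV_\delta$. The invariant operators into $E$ form the space $(V_\delta\otimes U(\fg)/U(\fg)\fh)^H$, and those out of $E$ are given by the elements of $(U(\fg)\otimes V_\delta^*)^H$. The preceding paragraph applies with averaging over $H$. It shows that the module is irreducible if and only if $D_E(a)\ne0$ for all these $E$, and every $G$-bundle is a direct sum of them.
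\end{proof}

\begin{rem}
For a symmetric pair the walls correspond to the simple restricted roots, and \textbf{(b)} is Kostant's criterion. For the non-symmetric pair $SL(2,\C)^3\supset SL(2,\C)$, the cone is given by the triangle inequalities. The forms $\omega_\Phi$ are $(a_1+a_2-a_3)/2$ and its permutations, each $X_\Phi$ is $\C$, and $W$ changes the signs of the numbers $\nu_i=a_i+1$. So the module is reducible exactly when one of the sums $\nu_1\pm\nu_2\pm\nu_3$ is an odd integer. None of these hyperplanes is parallel to a root hyperplane.
\end{rem}

\section{Eigenspaces on the Heisenberg group}

Let $\mathbb H^n=\C^n\times\mathbb R$, with the product $(z,t)(z',t')=(z+z',t+t'+2\operatorname{Im}z\cdot\bar z')$. Let $K\subset U(n)$ be compact and connected. Then $(K,\mathbb H^n)$ is a Gelfand pair exactly when $Y=\C^n$ is a spherical $G$-variety (see \cite{BJR}), and we assume this from now on.

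Fix $\lambda\in\C\setminus\{0\}$ and identify $e^{-i\lambda t}g(z)$ with $g$. The left invariant and the right invariant vector fields act on $g$ by
$$L_j=\partial_{\bar z_j}-\lambda z_j,\quad \overline L_j=\partial_{z_j}+\lambda\bar z_j,\qquad R_j=\partial_{\bar z_j}+\lambda z_j,\quad\overline R_j=\partial_{z_j}-\lambda\bar z_j.$$
Let $y_j$ be the coordinates on $Y$. The assignment $y_j\mapsto L_j$, $\partial_{y_j}\mapsto-\overline L_j/2\lambda$ extends to a $K$-equivariant isomorphism $u\mapsto u^L$ of $\D(Y)$ onto the algebra generated by the $L_j,\overline L_j$. The same assignment with $R$ in place of $L$ extends to an anti-isomorphism $u\mapsto u^R$. So the joint eigenspaces of the left invariant, $K$-invariant operators on which $\partial_t=-i\lambda$ are
$$\mathcal E_{\lambda,a}=\{g\in C^\infty(\C^n):u^Lg=\chi_a(u)g\text{ for all }u\in Z\},\qquad a\in\fa^*.$$
The group $K\ltimes\mathbb H^n$ acts on the Fr\'echet space $\mathcal E_{\lambda,a}$ by left translations. Irreducibility means that there is no non-trivial closed invariant subspace.

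The operator corresponding to the Euler operator is elliptic, so every $g\in\mathcal E_{\lambda,a}$ is real analytic. Put $\langle g,u\rangle=(u^Lg)(0)$. This is a $K$-invariant pairing of $\mathcal E_{\lambda,a}$ with $M_a$, and $\langle g,\cdot\rangle$ determines $g$. The left and right invariant fields commute and agree at the origin, so
\begin{equation}\label{pair}
\langle x^Rg,u\rangle=\langle g,xu\rangle,\qquad x\in\D(Y).
\end{equation}

\begin{lem}\label{exist}
\begin{itemize}
\item[\textbf{(a)}] There is a unique $K$-invariant $\phi_a\in\mathcal E_{\lambda,a}$ with $\phi_a(0)=1$. It is an entire function of $(a,z,\bar z)$.
\item[\textbf{(b)}] Every linear form on $M_a$ which vanishes on all but one isotypic component equals $\langle g,\cdot\rangle$ for some $K$-finite $g\in\mathcal E_{\lambda,a}$.
\end{itemize}
\end{lem}

\begin{proof}
A normalized $K$-invariant solution near $0$ satisfies $\langle\phi_a,u\rangle=\chi_a(u^\natural)$, so it is unique. For $\eta\in Y_0$ consider
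$$p(z)=e^{-\lambda z\cdot\bar z+\eta\cdot\bar z}\,f^a(\eta-2\lambda z)/f^a(\eta).$$
It is holomorphic in the independent variables $(a,z,\bar z)$ as long as $|2\lambda z|$ is less than the distance from $\eta$ to $Y\setminus Y_0$. Differentiation shows that applying $u^L$ to $p$ amounts to applying $u$ to $f^a$ in the numerator. So $\int_Kp(kz)\,dk$ is a normalized invariant solution on that ball, and by uniqueness it does not depend on $\eta$. Since $Y_0$ is a cone, large multiples of $\eta$ give arbitrarily large balls. This proves \textbf{(a)}.

For \textbf{(b)}, fix $\delta$ and complex numbers $c_j^q$. For each $a$ take the form on $M_a$ which has the values $c_j^q$ on the $u_j^q$ and vanishes on the other isotypic components. It defines a formal power series $g_a$ which solves the eigenvalue equations and whose coefficients are polynomials in $a$. By (\ref{schur}), (\ref{pair}) and Cramer's rule, $D_\delta(a)g_a$ is a combination of the functions $(u'_{i,p})^R\phi_a$ with coefficients polynomial in $a$. So it is entire in $(a,z,\bar z)$.

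Given $a_0$, choose a circle with centre $a_0$, in a complex line, on which $D_\delta$ has no zero. On this circle the coefficients of $g_a$ satisfy the Cauchy estimates of an entire function, uniformly in $a$. By the maximum principle, so do the coefficients of $g_{a_0}$.
\end{proof}

Recall that a polynomial $P(z,\bar z)$ is $K$-\emph{harmonic} if it is killed by the $K$-invariant constant coefficient operators without constant term. For such $P$ the operator $P(R,\overline R)$ does not depend on which group of variables is written first.

\begin{thm}\label{heis}
Let $(K,\mathbb H^n)$ be a Gelfand pair with $K$ connected, let $\lambda\in\C\setminus\{0\}$ and $a\in\fa^*$. The following are equivalent.
\begin{itemize}
\item[\textbf{(i)}] $a$ is not resonant.
\item[\textbf{(ii)}] $K\ltimes\mathbb H^n$ acts irreducibly on $\mathcal E_{\lambda,a}$.
\item[\textbf{(iii)}] Every $K$-finite $g\in\mathcal E_{\lambda,a}$ equals $P(R,\overline R)\phi_a$ for some $K$-harmonic polynomial $P$.
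\end{itemize}
In this case every $g\in\mathcal E_{\lambda,a}$, whatever its growth, has a unique expansion $g=\sum_{\delta}P_\delta(R,\overline R)\phi_a$ in $C^\infty(\C^n)$, with $P_\delta$ $K$-harmonic of type $\delta$.
\end{thm}

\begin{proof}
The $K$-harmonic polynomials form a bigraded complement to the ideal generated by the invariants without constant term. So we may take the $\sigma_i'$ to be $K$-harmonic, and the $u_i'$ to be the same polynomials in $y$ and $\partial_y$. The operators $(u'_{i,p})^R$ then form a basis of the space of all $P(R,\overline R)$ with $P$ $K$-harmonic of one fixed type.

Suppose that $a$ is not resonant. Every $A_\delta(a)$ is invertible. By (\ref{schur}) and (\ref{pair}), the functions $(u'_{i,p})^R\phi_a$ give a basis of the dual of the corresponding isotypic component of $M_a$. Hence they form a basis of an isotypic component of $\mathcal E_{\lambda,a}$. This proves \textbf{(iii)}. It also proves the last assertion, because the expansion of a smooth function in $K$-types converges in $C^\infty$.

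Now let $\mathcal V\neq0$ be a closed invariant subspace. By (\ref{pair}) its annihilator is a proper $K$-stable, hence $G$-stable, submodule of $M_a$. By Theorem \textbf{\ref{irr}} it is zero. The isotypic components of $M_a$ are finite dimensional, so $\mathcal V$ contains all $K$-finite vectors of $\mathcal E_{\lambda,a}$. These are dense, which gives \textbf{(ii)}.

Suppose next that $a$ is resonant, so that $J_a\neq0$. Let $\mathcal V$ be the annihilator of $J_a$ in $\mathcal E_{\lambda,a}$. Since $J_a$ is a submodule and eigenfunctions are analytic, $\mathcal V$ consists of the $g$ with $u^Lg\equiv0$ for all $u\in J_a$. So $\mathcal V$ is closed and invariant, and it contains $\phi_a$ and all the $x^R\phi_a$. By Lemma \textbf{\ref{exist}(b)} it misses some $K$-finite eigenfunction. Hence both \textbf{(ii)} and \textbf{(iii)} fail.
\end{proof}

\begin{rem}
Let $K=U(r)\times U(m)$, $r\leq m$, and $x_i=a_i+r-i$. By Remarks \textbf{\ref{mat1}} and \textbf{\ref{mat2}}, $\mathcal E_{\lambda,a}$ is reducible if and only if
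$$x_i-x_j\in\mathbb Z\setminus\{0\}\ \text{ for some }i,j,\quad\text{or}\quad x_i\in\N\cup(r-m-1-\N)\ \text{ for some }i.$$
For $K=U(n)$ only the second condition remains, and it describes the zeros of (\ref{geller}).
\end{rem}

\begin{rem}
When $\lambda=0$ the operators have constant coefficients, and the eigenvalues are the characters $\pi(a)$ of $\C[T^*Y]^G$. The arguments of the last two sections apply with $\C[T^*Y]$ in place of $\D(Y)$, with $\Delta_\delta$ in place of $D_\delta$, and with $p(z)=\exp(\eta\cdot\bar z+\vartheta_a(\eta)\cdot z)$. So the eigenspace is irreducible if and only if $\omega_\Phi(wa)\neq0$ for all walls $\Phi$ and all $w\in W$. Together with Theorem \textbf{\ref{heis}}, this covers every eigenvalue.
\end{rem}

\begin{rem}
We return to the Hecke-Bochner identity. Let $\lambda>0$ and $a\in\Gamma\cap C$. Take the $u_j$ to be the Weyl correspondences of a basis of the $K$-harmonic covariants of a given type, and the $u_i'$ to be their adjoints in the Fock space. By the Plancherel theorem for the Weyl transform, the matrix $A_\alpha^{\delta,\lambda}$ of \cite{S} belonging to this type and to $V_a$ is a constant multiple of
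$$\big(\operatorname{tr}(u_i'u_j|_{V_a})\big)_{ij}=\dim V_a\cdot A_\delta(a).$$
Its determinant is therefore given by Theorem \textbf{\ref{main}}, up to the factor $(\dim V_a)^{l(Y\times V_\delta)}$ and a constant independent of $a$. In particular, the theorem tells exactly when the whole matrix can be inverted in that identity.
\end{rem}

\end{document}
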